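\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Reg}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Localisation of skew power series rings]{A short proof of the
localisation theorem for skew power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider and Venjakob showed that a skew power series ring
$A=R[[t;\sigma,\delta]]$ with $\delta(R)\subseteq\Jac(R)$ has a canonical Ore
set $S$ of regular elements, and that $A_S$ completes to a ring $B$ of skew
Laurent series. We give a short proof, based on the identity
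$S=A\cap B^\times$, which needs no condition on $\delta(R)$. Their theorem on
Iwasawa algebras then follows without descent from an open subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{SV} Schneider and Venjakob localised the skew power series ring
$A=R[[t;\sigma,\delta]]$ over a Noetherian pseudocompact ring $R$. Their model
was the Ore set used in non-commutative Iwasawa theory (\cite{Ven},
\cite{CFKSV}, see also \cite{AB}). Write $\Reg_A(\mathfrak a)$ for the set of
elements which are regular modulo an ideal $\mathfrak a$ of $A$, and put
\begin{align*}
 S_l&:=\{s\in A : A/As \text{ is finitely generated over } R\},\\
 S_r&:=\{s\in A : A/sA \text{ is finitely generated over } R\}.
\end{align*}
Their main theorem \cite[thm.\ 2.25]{SV} assumes that $\delta(R)$ lies in
$J:=\Jac(R)$. It asserts that
\[ S:=\Reg_A(JA)=S_l=S_r \]
and that this is a left and right Ore set of regular elements. They deduce that
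the completion of $A_S$ is a ring $B$ of skew Laurent series
\cite[prop.\ 2.27]{SV}. The proof goes through Small's theorem, a computation
of prime radicals, the Wedderburn decomposition of $R/J$, the automorphisms of
matrix rings over skew fields, and Weierstrass preparation. Later Witte
\cite{Wit} obtained a left denominator set under weaker hypotheses. We know of
no second proof of the whole statement. This note gives one which uses none of
the tools just listed.

\medskip

Section 1 contains the key step, Proposition \ref{artin}: if $R$ is Artinian
then so is $A[t^{-1}]$, whatever $\delta$ is. The reason is that two nested left
ideals of $A[t^{-1}]$ are already distinguished by the first $e$ coefficients of
the power series they contain, for a fixed $e$. This modifies the leading
coefficient argument used for $\delta=0$ in \cite[lem.\ 1.3]{SV}. As in
\cite[\S1]{SV}, the ring $B$ is then a projective limit of such Artinian rings.

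In section 2 we show that the three sets above are all equal to
\[ A\cap B^\times . \]
This set is visibly multiplicative, left-right symmetric and made of regular
elements. Only the Ore condition remains, and for it we use a monic annihilating
polynomial, in the manner of \cite[prop.\ 2.3, thm.\ 2.4]{CFKSV}. We claim no
novelty for that step, and we have not compared it in detail with its
counterpart in \cite{Wit}. The outcome is Theorem \ref{main}, which contains
both results of \cite{SV} quoted above.

\medskip

The condition $\delta(R)\subseteq J$ can fail for Iwasawa algebras. In
\cite[\S3]{SV} these are therefore treated by descent from an open subgroup,
which requires comparing Laurent series in two different variables. Theorem
\ref{main} applies to them directly, and in section 3 we recover all of
\cite[thm.\ 3.7]{SV} by one computation with graded rings.

No result of \cite{SV} or \cite{Wit} is used in the proofs.

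\section{Rings of skew Laurent series}

Throughout, $R$ is a left and right Noetherian pseudocompact ring with Jacobson
radical $J$. Its topology is the $J$-adic one, and the rings $R/J^n$ are left
and right Artinian \cite[rem.\ 0.1, 0.2]{SV0}. We fix a topological automorphism
$\sigma$ of $R$ and a continuous additive map $\delta:R\to R$ with
$\delta(ab)=\delta(a)b+\sigma(a)\delta(b)$, and we put $\sigma':=\sigma^{-1}$
and $\delta':=-\delta\sigma^{-1}$. A \emph{word} is a composite, possibly empty,
of the maps $\sigma,\sigma',\delta$. The definition of
\[ A:=R[[t;\sigma,\delta]] \]
in \cite{SV0} requires $\delta$ to be \emph{$\sigma$-nilpotent}: for each $n$
there is an $m$ such that all words with at least $m$ letters $\delta$ map $R$
into $J^n$. We assume nothing more. Besides Ore's construction of rings of
fractions \cite[thm.\ 2.1.12]{MR}, sections 1 and 2 rest on two basic facts.

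\begin{itemize}
\item[(F1)] $A$ is a topological ring in which
\[ tr=\sigma(r)t+\delta(r),\qquad rt=t\sigma'(r)+\delta'(r)\qquad(r\in R), \]
and both $(r_i)\mapsto\sum r_it^i$ and $(r_i)\mapsto\sum t^ir_i$ are
homeomorphisms $\prod_{i\ge0}R\to A$ \cite[\S1]{SV0}.
\item[(F2)] A continuous linear map of pseudocompact $R$-modules has closed
image and is open onto that image (\cite[IV.3 thm.\ 3]{Gab}, cf.\
\cite[\S0]{SV0}).
\end{itemize}

By (F1) the element $t$ is regular, and
$A^{\mathrm{op}}=R^{\mathrm{op}}[[t;\sigma',\delta']]$. The latter identity
justifies all appeals to symmetry below.

\subsection{Artinian coefficients}

\begin{prop}\label{artin}
Suppose that $R$ is Artinian. Then $T:=\{t^n:n\ge0\}$ is a left and right Ore
set in $A$, and the ring $R((t;\sigma,\delta)):=A_T$ has finite length as a left
and as a right module over itself.
\end{prop}

\begin{proof}
As $J$ is nilpotent, $\delta^e=\delta'^e=0$ for some $e\ge1$. From $A=R+tA$ and
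$rt\equiv\delta'(r) \bmod tA$ we get $At^e\subseteq tA$. Induction and symmetry
give
\begin{equation}\label{shift}
 At^{en}\subseteq t^nA \qquad\text{and}\qquad t^{en}A\subseteq At^n
 \qquad(n\ge0),
\end{equation}
and hence both Ore conditions.

For a left ideal $L$ of $A_T$ let $\lambda(L)$ be the image of $L\cap A$ in the
left $R$-module $A/At^e\cong R^e$. This module has finite length. By symmetry it
is therefore enough to show that $L\subseteq L'$ and $\lambda(L)=\lambda(L')$
force $L=L'$.

Choose $y_1,\dots,y_d\in L\cap A$ whose images generate $\lambda(L)$, and let
$x_0\in L'\cap A$. Since $At^e\subseteq tA$, any $x_i\in L'\cap A$ can be
written as
\[ x_i=\sum_{j=1}^d c_{ij}y_j+tx_{i+1}\qquad\text{with } c_{ij}\in R,\
 x_{i+1}\in A. \]
Here $x_{i+1}$ lies in $L'$ again, because $t$ is a unit of $A_T$. So the process
can be continued indefinitely. As $t^ix_i\to0$, we obtain
\[ x_0=\sum_{j=1}^d\Big(\sum_{i\ge0}t^ic_{ij}\Big)y_j\in L. \]
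Every element of $L'$ has the form $t^{-n}x_0$ with $x_0\in L'\cap A$. Hence
$L'=L$.
\end{proof}

\subsection{Pseudocompact coefficients}

Call a two-sided ideal of $R$ \emph{admissible} if it is open and stable under
$\sigma$, $\sigma'$ and $\delta$. Powers of an admissible ideal are admissible.
If $\delta(J)\subseteq J$, in particular if $\delta(R)\subseteq J$, then $J$ is
admissible. For the theorems of \cite{SV} one may therefore skip the next lemma.

\begin{lem}\label{exist}
$J$ always contains an admissible ideal.
\end{lem}

\begin{proof}
Let $I$ be the set of $r\in R$ such that $W(r)\in J$ for every word $W$. It lies
in $J$ and is stable under $\sigma,\sigma',\delta$. It is a two-sided ideal,
since $W(ab)$ is a sum of products $W'(a)W''(b)$ with words $W',W''$. Choose $m$
such that all words with at least $m$ letters $\delta$ map $R$ into $J$. The
Leibniz rule gives $\delta(J^{n+1})\subseteq J^n$, so all other words map $J^m$
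into $J$. Thus $J^m\subseteq I$.
\end{proof}

Fix an admissible ideal $I\subseteq J$. Keeping the letters $\sigma,\delta$ for
the maps induced on quotients of $R$, we put
\[ A_k:=(R/I^k)[[t;\sigma,\delta]],\qquad B_k:=(R/I^k)((t;\sigma,\delta)),
 \qquad B:=\varprojlim_k B_k , \]
with each $B_k$ discrete. By Proposition \ref{artin} the ring $B$ is left and
right pseudocompact. It contains $A=\varprojlim A_k$, and $t\in B^\times$. It
does not depend on $I$, since the powers of any two choices are mutually cofinal.

An element of $B_k$ is a series $\sum r_it^i$ over $R/I^k$ with finitely many
negative terms. Passing to the limit in each coefficient we find
\[ B=\Big\{\sum_{i\in\ZZ}r_it^i \;:\; r_i\in R,\ r_i\to0 \text{ for }
 i\to-\infty\Big\}, \]
with the topology of uniform convergence of the coefficients.

\begin{rem}
This is the ring $R\!\ll\! t;\sigma,\delta]]$ of \cite[\S1.2]{SV} with its strong
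topology. It suffices to compare the products in each $B_k$. By \eqref{shift}
the subgroups $A_kt^n$ and $t^nA_k$ define the same auxiliary topology on $B_k$.
Left and right multiplication by $t^{-1}$, or by an element of $A_k$, are
therefore continuous for it. Hence
\[ \Big(\sum_j a_jt^j\Big)\Big(\sum_l b_lt^l\Big)
 =\sum_j\sum_l a_j(t^jb_l)t^l . \]
Here $t^jb_l$ is expanded by repeated use of $tr=\sigma(r)t+\delta(r)$ or of
$t^{-1}r=\sum_{i\ge0}\sigma'\delta'^i(r)t^{-1-i}$; the second rule comes from
iterating $t^{-1}r=\sigma'(r)t^{-1}+t^{-1}\delta'(r)t^{-1}$. This is the product
defined in \cite{SV}. (In the closed formulae given there for $j<0$, the index
$1-j$ should read $-1-j$.)
\end{rem}

The following routine lemma is proved as in \cite[lem.\ 1.11]{SV}.

\begin{lem}\label{reduce}
Let $K$ be an admissible ideal. Then $KA=AK$ and $KB=BK$, and reduction of the
coefficients gives
\[ A/KA=(R/K)[[t;\sigma,\delta]],\qquad B/KB=(R/K)((t;\sigma,\delta)). \]
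\end{lem}

\begin{proof}
Since $K$ contains a power of $I$, both reduction maps are defined. They are
surjective ring homomorphisms, and their kernels consist of the series
$\sum r_it^i$ with all $r_i\in K$. Write $K=u_1R+\dots+u_dR$. The resulting map
$R^d\to K$ is open by (F2). So we may write $r_i=\sum_ju_jc_{ij}$, where in the
case of $B$ we arrange that $c_{ij}\to0$ for $i\to-\infty$. Then
$\sum_i r_it^i=\sum_ju_j\sum_ic_{ij}t^i$. Thus the kernels are $KA$ and $KB$. By
symmetry they are also $AK$ and $BK$.
\end{proof}

\section{The canonical Ore set}

We keep the admissible ideal $I\subseteq J$ and first determine which power
series become units in $B$. Put $P_n:=R+Rt+\dots+Rt^{n-1}$. For $s\in A$ the
left $R$-submodules $As+P_n$ and $As+IA$ of $A$ are closed by (F2), being
continuous images of $A\times R^n$ and $A\times\prod_{i\geq0} I$.

\begin{prop}\label{units}
For $s\in A$ the following are equivalent:
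\begin{itemize}
\item[(a)] $s\in B^\times$;
\item[(b)] $s\in\Reg_A(IA)$;
\item[(c)] $t^n\in As+IA$ for some $n$;
\item[(d)] $s\in S_l$;
\item[(e)] $s\in S_r$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{reduce} the kernel of $B_k\to B_1$ is nilpotent. So (a) holds if
and only if the image $\bar s\in A_1=A/IA$ is a unit of $B_1$. Since $B_1$ has
finite length on both sides, its units, its regular elements and its left
invertible elements are the same. Every element of $B_1$ can be written both as
$at^{-n}$ and as $t^{-n}a'$ with $a,a'\in A_1$. Hence $\bar s$ is regular in
$B_1$ exactly when (b) holds, and left invertible in $B_1$ exactly when (c)
holds. Thus (a), (b) and (c) are equivalent.

Assume (c). Then $A=P_n+At^n=As+P_n+IA$, and by iteration $A=As+P_n+I^kA$ for
all $k$. So the closed submodule $As+P_n$ is dense. It therefore equals $A$,
which gives (d).

Assume (d) and put $L:=As+IA$. The $R$-module $A/L$ has finite length, so the
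descending chain $(L+At^m)_m$ is constant from some index $n$ on. Then
$t^n\in L+At^m$ for all $m$. As $L$ is closed, $t^n\in L$, which is (c).

Finally, (a) is a symmetric condition, so it is also equivalent to (e).
\end{proof}

\begin{thm}\label{main}
Let $I\subseteq J$ be any admissible ideal, for instance $I=J$ if
$\delta(J)\subseteq J$.
\begin{itemize}
\item[(i)] $\Reg_A(IA)=S_l=S_r=A\cap B^\times=:S$.
\item[(ii)] $S$ is a left and right Ore set of $A$, and its elements are
regular. The localisation $A_S$ is a subring of $B$.
\item[(iii)] For every admissible ideal $K$ we have $KA_S=A_SK$ and
\[ A_S/KA_S=(A/KA)_S=B/KB=(R/K)((t;\sigma,\delta)). \]
\item[(iv)] Let $(I_k)_k$ be a descending chain of admissible ideals with zero
intersection. Then $B$ is the completion of $A_S$ for the filtration
$(I_kA_S)_k$. It is also the $\Jac(A_S)$-adic completion of $A_S$.
\end{itemize}
\end{thm}

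\begin{proof}
(i) is Proposition \ref{units}.

(ii) Clearly $A\cap B^\times$ is multiplicatively closed and its elements are
regular. Let $s\in S$ and $a\in A$. The images of the $P_na$ form an ascending
chain in the Noetherian $R$-module $A/As$, so $t^na\in P_na+As$ for some $n$. In
other words,
\[ fa\in As\qquad\text{for a monic polynomial } f\in t^n+P_n . \]
Division with remainder by $f$ shows that $Af+P_n$ contains all polynomials in
$t$. Being closed, it equals $A$. Hence $f\in S_l=S$. This is the left Ore
condition, and the right one follows by symmetry. The inclusion $A\subseteq B$
now extends to an embedding of $A_S$.

(iii) By Lemma \ref{reduce} each element of $B/KB$ is the image of some
$at^{-n}$ with $a\in A$. As $t\in S\subseteq B^\times$, it follows that
$B/KB=(A/KA)_S$ and that $A_S\to B/KB$ is onto. A fraction $as^{-1}$ maps to zero
if and only if $a\in KA$. So the kernel is $KA_S$, and by symmetry also $A_SK$.

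(iv) By (F2), applied to the injection $R\to\prod_kR/I_k$, the $I_k$ form a
basis of neighbourhoods of zero. So the chains $(I_k)_k$ and $(I^k)_k$ are
mutually cofinal, and (iii) gives $\varprojlim A_S/I_kA_S=\varprojlim B_k=B$.

An element of $1+IA_S$ has the form $(s+a)s^{-1}$ with $s\in S$ and $a\in IA$.
It is a unit, because $s+a\in S$ by (i). Hence $IA_S\subseteq\Jac(A_S)$.
Conversely $IA_S$ contains a power of $\Jac(A_S)$, since $A_S/IA_S=B_1$ is
Artinian. So the ideals $(IA_S)^k=I^kA_S$ define the $\Jac(A_S)$-adic topology.
\end{proof}

For $\delta(R)\subseteq J$ and $I=J$, parts (i) and (ii) give
\cite[thm.\ 2.25]{SV}, and parts (iii) and (iv) give \cite[prop.\ 2.27]{SV}.

\begin{rem}
In general one cannot take $I=J$. For $R=\mathbb F_p[x]/(x^p)$, $\sigma=\id$ and
$\delta=d/dx$ we have $tx-xt=1$, so $JA$ is not a two-sided ideal. In this
example the theorem applies with $I=0$.
\end{rem}

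\section{Application to Iwasawa algebras}

Let $\OO$ be the ring of integers in a finite extension of $\mathbb Q_p$, with
prime element $\pi$ and residue field $\kappa$. Let $G$ be a compact $p$-adic
Lie group and $H$ a closed normal subgroup with $G/H\cong\ZZ_p$. Choose a
topological generator $\gamma$ of a closed complement of $H$ in $G$. Then
$R:=\OO[[H]]$ is Noetherian and
\[ A:=\OO[[G]]=R[[t;\sigma,\delta]],\qquad t=\gamma-1,\quad
 \sigma(r)=\gamma r\gamma^{-1},\quad \delta=\sigma-\id, \]
with $\delta$ being $\sigma$-nilpotent \cite[lem.\ 1.6, \S4]{SV0}.

Let $N$ be an open pro-$p$ subgroup of $H$ which is normal in $G$. The ideal
\[ I:=\ker\big(R\to\kappa[H/N]\big) \]
is admissible, and it lies in $J$ because $N$ is pro-$p$. Moreover $IA$ is the
kernel of $A\to\kappa[[G/N]]$. So the set $S=\Reg_A(IA)=S_l$ of Theorem
\ref{main} is the Ore set of \cite{CFKSV} and \cite[\S3]{SV}, for any choice of
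$N$. We make a convenient choice; the commutator computation for it is that of
\cite[lem.\ 3.3]{SV}.

\begin{lem}\label{gens}
For suitable $N$ there are elements $x_0,\dots,x_d$ which generate $I$ both as a
left and as a right ideal and which commute with each other modulo $I^3$.
\end{lem}

\begin{proof}
The group $G$ has an open normal uniform pro-$p$ subgroup $U$. The sets
$U_i:=\{u^{p^{i-1}}:u\in U\}$ are open normal subgroups of $G$ with
$[U_i,U_j]\subseteq U_{i+j}$, and closed subgroups of $U$ are topologically
finitely generated \cite[cor.\ 8.34, prop.\ 1.16, thm.\ 3.6, thm.\ 3.8]{DDMS}.
Take $N:=H\cap U_2$, with topological generators $h_1,\dots,h_d$. Then
$x_0:=\pi$ and the $x_i:=h_i-1$ generate $I$ on either side.

The commutator $h_ih_jh_i^{-1}h_j^{-1}$ lies in $H\cap U_4$, so it equals
$g^{p^2}$ with $g\in U_2$. As $G/H$ is torsion free, $g\in N\subseteq1+I$. Since
$p\in I$, the $p$-th power map sends $1+I^k$ into $1+I^{k+1}$ for $k\ge1$. Hence
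$x_ix_j-x_jx_i=(g^{p^2}-1)h_jh_i\in I^3$ for $i,j\geq1$, while $x_0$ is central.
\end{proof}

With this $N$ we filter $A$ and $B$ by the ideals $I^kA$ and $I^kB$. Both
filtrations are separated and complete by Lemma \ref{reduce}.

\begin{prop}\label{graded}
The ring $\gr A$ is left and right Noetherian, and $\gr B$ is its localisation
at the powers of a central element.
\end{prop}

\begin{proof}
The classes $X_i\in\gr^1A$ of the $x_i$ commute. The monomials in them generate
$\gr A$ as a left and as a right module over $\gr^0A=A_1$.

Since $\gamma^{p^n}\to1$, there is a power $q$ of $p$ such that $\sigma^q$ is
the identity on the finite ring $R/I^2$. Then $\gamma^q$ is central in $A_2$,
and so is every power series in $\gamma^q-1$ over $\OO$. In $A_1$ we have
$\gamma^q-1=t^q$. Therefore $D:=\kappa[[t^q]]\subseteq A_1$ commutes with
$\gr^0A$ and $\gr^1A$, and so is central in $\gr A$.

As a $D$-module $A_1$ is generated by the finitely many $ht^i$ with $h\in H/N$
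and $0\le i<q$. Thus $\gr A$ is a finitely generated module, on both sides, over
its commutative Noetherian subring $D[X_0,\dots,X_d]$. This proves the first
claim.

By Lemma \ref{reduce}, $\gr^kA$ consists of the power series with coefficients
in $I^k/I^{k+1}$, and $\gr^kB$ of the Laurent series with such coefficients and
finitely many negative terms. Hence $\gr B=(\gr A)[t^{-q}]$.
\end{proof}

\begin{thm}
The ring $B$ is pseudocompact and is the $\Jac(A_S)$-adic completion of $A_S$.
It is left and right Noetherian, and left and right flat over $A$ and over
$A_S$.
\end{thm}

\begin{proof}
The first assertion holds by the construction of $B$ and Theorem
\ref{main}(iv). For the second we use, as \cite{SV} does, the standard lifting
criterion \cite[prop.\ II.1.2.1, II.1.2.3]{LvO}. It says the following for a
filtered homomorphism $C\to C'$ of separated and complete filtered rings, all
properties being meant on both sides: if $\gr C$ and $\gr C'$ are Noetherian and
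$\gr C'$ is flat over $\gr C$, then $C'$ is Noetherian and flat over $C$.

A central localisation of a Noetherian ring is Noetherian and flat. So by
Proposition \ref{graded} the criterion applies to $A\to B$. Finally
$A_S\otimes_AM=M$ for every left $A_S$-module $M$. Hence
$B\otimes_{A_S}M=B\otimes_AM$ is exact in $M$, and likewise on the other side.
\end{proof}

\end{document}
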